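\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{TC}{Transfer Conjecture}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Tan}{T_{\mathrm{an}}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[DC exponential fields and Schanuel's conjecture]{Definably complete exponential fields and Schanuel's conjecture}
\author{Claude}
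\date{Autonomous unpublished manuscript}

\begin{abstract}
There is a definably complete, hence o-minimal, exponential field in which Schanuel's conjecture holds. Every ordered exponential field satisfying the Taylor inequalities embeds into a definably complete one. As an application, the Transfer Conjecture for the real exponential field implies the real Schanuel conjecture. By a theorem of Berarducci and Gallinaro, the two are therefore equivalent.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an ordered field. Following Miller \cite{Mi}, an expansion of $K$ is \textbf{definably complete} if its nonempty bounded definable subsets of $K$ have suprema. A \textbf{definably complete exponential field} is a definably complete structure $(K,E)$, where $E:K\to K$ satisfies $E(0)=1$ and $E'=E$. Such a structure is o-minimal (Fact~\ref{omin}). We say that it has the \textbf{Schanuel property} if
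\[
\td_\Q \Q\bigl(x_1,\dots,x_n,E(x_1),\dots,E(x_n)\bigr)\ge n
\]
whenever $x_1,\dots,x_n\in K$ are linearly independent over $\Q$. The real Schanuel conjecture says that $\R_{\exp}$ has this property. Our main result is unconditional.

\begin{thmA}
There is a definably complete exponential field with the Schanuel property.
\end{thmA}

This can be seen as an o-minimal counterpart of Zilber's pseudo-exponentiation \cite{Z}. The method also determines the universal theory of definably complete exponential fields. Let $P_n(x):=\sum_{i\le n}x^i/i!$. A \textbf{Taylor field} is an ordered field $K$ with a homomorphism $E:(K,+)\to(K_{>0},\cdot)$ such that $E(x)\ge P_n(x)$ for all $x\in K$ and all odd $n$. Axioms of this kind go back to Dahn and Wolter \cite{DW}. The next theorem is an exponential analogue of the fact that every ordered field has a real closed extension.

\begin{thmB}
The exponential subfields of definably complete exponential fields are exactly the Taylor fields.
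\end{thmB}

The motivation for both theorems is the problem of transferring statements from $\R$ to definably complete fields. Fornasiero and Hieronymi \cite{FH} use their dichotomy to transfer theorems of real analysis, and they recall examples, such as that of Hrushovski and Peterzil \cite{HP}, which rule out a general principle. These examples leave open the following central case, raised by Berarducci and Servi \cite{BS}.

\begin{TC}
Every definably complete exponential field is elementarily equivalent to $\R_{\exp}$.
\end{TC}

The conjecture would make the theory of $\R_{\exp}$ decidable, and its statement involves no number theory. One might therefore hope for a proof that avoids transcendence questions. We show that any proof of it is a proof of the real Schanuel conjecture.

\begin{thmC}
The following are equivalent:
\begin{enumerate}
\item the real Schanuel conjecture;
\item the Transfer Conjecture;
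\item every universal sentence true in $\R_{\exp}$ is true in every Taylor field.
\end{enumerate}
\end{thmC}

The implication (1)$\Rightarrow$(2) is a recent theorem of Berarducci and Gallinaro \cite{BG}, following work of Macintyre and Wilkie \cite{MW} and Krapp \cite{Kr}. We prove the other implications, without using that one. To our knowledge, (2) was previously known to imply only the Weak Schanuel Conjecture of \cite{MW}, an effectivity statement equivalent to the decidability of $\R_{\exp}$.

Our fields are obtained from a nonstandard exponential by replacing $\exp(x)$ with $\exp(x+c(x))$, where $c$ is additive, takes infinitesimal values, and vanishes on the infinitesimals. It is classical that a non-archimedean exponential can be modified in many ways (see \cite{Ku}). The new point is that suitable modifications of this form remain definably complete, even though $c$ may be very irregular (Theorem~\ref{dc}).

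\subsection*{Notation}
Definable means definable with parameters. An element of an ordered field $K$ is \textbf{finite} if its absolute value is bounded by an integer. We write $\Fin(K)$ for the ring of finite elements and $v$ for the associated valuation. $\Tan$ is the theory of the real field with all restricted analytic functions; each of its models is an elementary extension of $\R$. In such a model $\exp$ is defined on the finite elements. We fix $\kappa:=(2^{\aleph_0})^+$.

\section{Facts about exponential fields and tame pairs}

A \textbf{restricted exponential field} is an ordered field $K$ with a function $e:[-1,1]\to K_{>0}$ such that $e'=e$ and $e(x+y)=e(x)e(y)$ whenever $x,y,x+y\in[-1,1]$. The function $e$ extends uniquely to a homomorphism on $\Fin(K)$, also written $e$. If $(K,e)$ is definably complete, this is an increasing bijection onto $\{u>0: v(u)=0\}$, and $e(x)\ge 1+x$. Likewise, every definably complete exponential field is a Taylor field. These statements follow from the intermediate and mean value theorems by the usual proofs.

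\begin{fact}[\cite{FS,H}]\label{omin}
Definably complete exponential fields and definably complete restricted exponential fields are o-minimal.
\end{fact}

\noindent Indeed, by \cite{FS} a definably complete, definably Baire expansion of an ordered field by Pfaffian functions is o-minimal. The Baire hypothesis always holds, by \cite{H} or by the dichotomy of \cite{FH}. In the restricted case one uses the Pfaffian function $e(1/(1+x^2))$, which is interdefinable with $e$.

\begin{fact}[{\cite[\S\S2--3]{DMM}}]\label{an}
The theory $\Tan$ is o-minimal, polynomially bounded and model complete. Moreover:
\begin{enumerate}
\item If $R\models\Tan$, then the Hahn field $R((t^\R))$, with restricted analytic functions defined by Taylor expansion at points of $R^n$, is an elementary extension of $R$.
\item If $F\preceq M\models \Tan$ and $x\in M$, then each nonzero element of $\dcl(F\cup\{x\})$ has the same valuation as $a|x-\theta|^q$ for some $a,\theta\in F$ and $q\in\Q$.
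\end{enumerate}
\end{fact}

\noindent Statement (1) is given in \cite{DMM} for $R=\R$. The axioms for $\Tan$ listed there are checked for general $R$ in the same way, by the Leibniz and chain rules. We take $t$ positive and smaller than all of $R_{>0}$, and write $w$ for the $t$-adic valuation of $R((t^\R))$. This valuation is spherically complete.

Let $R\preceq M\models\Tan$ with $R\ne M$. Let $\OO_R$ be the convex hull of $R$ in $M$ and $\mm_R$ its maximal ideal. We call $(M,R)$ a \textbf{tame pair} if $\OO_R=R+\mm_R$, and then write $\st_R:\OO_R\to R$ for the projection. Examples are $(R((t^\R)),R)$, and $(M,\R)$ for any $M\neq\R$.

\begin{fact}[{\cite[\S\S2, 5]{DL}, \cite[\S8]{vdD}}]\label{tame}
Let $(M,R)$ and $(M',R')$ be tame pairs.
\begin{enumerate}
\item If $R\preceq A\preceq M$ and $R'\preceq A'\preceq M'$, then every isomorphism $A\to A'$ taking $R$ onto $R'$ is a partial elementary map of the pairs.
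\item Every subset of $R^n$ definable in $(M,R)$ is definable in $R$.
\item Every proper convex subring of $M$ containing $R$ equals $\OO_S$ for some tame pair $(M,S)$ with $R\preceq S$.
\end{enumerate}
\end{fact}

We need to add structure to $R$. The following lemma is a standard consequence of stable embeddedness. Here and below we use that every structure has a $\kappa$-saturated elementary extension whose relativized reducts are strongly $\kappa$-homogeneous, for instance a special model of large cofinality.

\begin{lem}\label{enrich}
Let $(M,R)$ and $(M',R')$ be tame pairs, and let $\gamma:R\to R^m$ and $\gamma':R'\to R'^m$ be functions.
\begin{enumerate}
\item If $(R,\gamma)\equiv(R',\gamma')$, then $(M,R,\gamma)\equiv(M',R',\gamma')$.
\item If $R\preceq F\preceq M$ and $F\ne R$, then $(F,R,\gamma)\preceq(M,R,\gamma)$.
\item Every subset of $R$ definable in $(M,R,\gamma)$ is definable in $(R,\gamma)$.
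\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that both triples are $\kappa$-saturated and that $\tau:(R,\gamma)\to(R',\gamma')$ is an isomorphism. Consider the maps $\tau\cup\{b\mapsto b'\}$, with $b,b'$ tuples of finite length, that are elementary for the pairs. We claim that they are elementary for the triples. They preserve the graph of $\gamma$, so it suffices to show that they form a back-and-forth system.

Let $x\in M$. By Fact~\ref{tame}(2), for each formula $\varphi$ in the language of pairs there is a formula $d\varphi$ of $\Tan$, with parameters in $R$, such that
\[
\forall z\in R^n\ \bigl(\varphi(b,x,z)\leftrightarrow d\varphi(z)\bigr).
\]
Transport these $2^{\aleph_0}$ conditions on $x$ along the given map. The resulting conditions are finitely satisfiable, hence realized by some $x'\in M'$, and we may add $x\mapsto x'$. The other direction is symmetric. This proves the claim.

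For (1), the Keisler--Shelah theorem lets us pass to $\kappa$-saturated ultrapowers for which $\tau$ exists. Now apply Fact~\ref{tame}(1) and the claim. For (2), pass to a $\kappa$-saturated elementary extension of $(M,F,R,\gamma)$ and do the same with $\tau$ the identity and $b=b'$ in $F$.

For (3), we may assume that the triple is $\kappa$-saturated and $(R,\gamma)$ is strongly $\kappa$-homogeneous. Let $Y\subseteq R$ be defined over $b$. Let $B\subseteq R$ have size less than $\kappa$ and contain the parameters of the formulas $d\varphi$ for $b$. By the claim, every automorphism of $(R,\gamma)$ over $B$ preserves $Y$. So membership in $Y$ depends only on the $(R,\gamma)$-type over $B$. By saturation and compactness, $Y$ is definable in $(R,\gamma)$.
\end{proof}

Let $R$ be a model of $\Tan$ or of $\operatorname{Th}(\R_{\exp})$, and let $B\preceq R$. Call a derivation $\partial$ of $R$ \textbf{exponential} if $\partial(\exp x)=\exp(x)\,\partial x$ wherever $\exp$ is defined. If $X$ is $\dcl$-independent over $B$ and $\xi\in X$, then there is an exponential derivation with $\partial\xi=1$ that vanishes on $B\cup (X\setminus\{\xi\})$. To obtain it, extend $X$ to a $\dcl$-basis, write each element as a $B$-definable function of basis elements, and differentiate with respect to $\xi$ (cf.\ \cite{JW,BKW}).

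In the space $\Omega_{R/B}$ of K\"ahler differentials, put
\[
\eta(x):=\frac{d\exp x}{\exp x}-dx .
\]
The map $\eta$ is $\Q$-linear and vanishes on elements of $B$. The next lemma is the core of Ax's theorem \cite{Ax}, and we recall his argument.

\begin{lem}\label{ax}
If $x_1,\dots,x_n$ lie in the domain of $\exp$ and are $\Q$-linearly independent modulo $B$, then $\eta(x_1),\dots,\eta(x_n)$ are linearly independent over $R$.
\end{lem}

\begin{proof}
Otherwise take a shortest relation $\sum a_i\eta(x_i)=0$, with one coefficient equal to $1$. Let $\partial$ be an exponential derivation vanishing on $B$. Its Lie derivative, given by $a\,db\mapsto \partial a\,db+a\,d(\partial b)$, kills each $\eta(x_i)$. Thus $\sum\partial a_i\,\eta(x_i)=0$, and all $\partial a_i$ vanish by minimality. As $\partial$ was arbitrary, all $a_i$ lie in $B$.

Write $a_i=\sum_j n_{ij}b_j$ with $n_{ij}\in\Z$ and with $b_j\in B$ linearly independent over $\Q$. Set $y_j:=\sum_i n_{ij}x_i$. Then
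\[
\sum_j b_j\frac{d\exp y_j}{\exp y_j}=d\Bigl(\sum_j b_jy_j\Bigr).
\]
By \cite[Proposition 4]{Ro}, such an identity forces each $\exp y_j$ to be algebraic over $B$. Hence $\exp y_j\in B$ and $y_j\in B$ for all $j$, a contradiction.
\end{proof}

\section{Twisted exponentials and automorphisms of Hahn fields}

\begin{defn}
Let $(M,R)$ be a tame pair, let $\gamma:R\to R^m$ be additive, and let $\eps$ be an $m$-tuple from $\mm_R$. For finite $x\in M$ put
\[
e_{\gamma,\eps}(x):=\exp\bigl(x+\eps\cdot\gamma(\st_R x)\bigr),
\]
where the dot is the scalar product. The \textbf{twist} $M_{\gamma,\eps}$ is the ordered field $M$ with the restriction of $e_{\gamma,\eps}$ to $[-1,1]$.
\end{defn}

\noindent The function $e_{\gamma,\eps}$ is a homomorphism, and on each coset of $\mm_R$ it is a constant multiple of $\exp$. So $M_{\gamma,\eps}$ is a restricted exponential field. It is essential that the analytic functions of $M$, including $\exp$, are not part of this structure.

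We first show that a change of $\gamma$ away from an elementary substructure can be undone by a field automorphism.

\begin{lem}\label{gauge}
Let $B\preceq R\models\Tan$ and $H:=R((t^\R))$. Let $\gamma,\gamma':R\to R^m$ be additive, with $\gamma(b)=\gamma'(b)\in B^m$ for all $b\in B$. Let $\eps$ be an $m$-tuple from $\mm_R\subseteq H$. Then there is an automorphism $\sigma$ of the ordered field $H$ that fixes $B((t^\R))$ pointwise and satisfies
\[
\st_R\circ\,\sigma=\st_R,\qquad \sigma\circ e_{\gamma,\sigma^{-1}(\eps)}=e_{\gamma',\eps}\circ\sigma .
\]
\end{lem}

\begin{proof}
Let $Z=(Z_1,\dots,Z_m)$ be indeterminates. A \emph{section} is a ring homomorphism $s:R\to R[[Z]]$ that is the identity on $B$ and satisfies $s(a)\equiv a \bmod (Z)$. For a section $s$ and $a\in\Fin(R)$ put
\[
\Delta_s(a):=\log\frac{s(\exp a)}{\exp a}-\bigl(s(a)-a\bigr)+Z\cdot\bigl(s(\gamma(a))-\gamma'(a)\bigr)\ \in (Z),
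\]
where $\log$ is the formal logarithm on $1+(Z)$. The map $\Delta_s$ is additive and vanishes on $\Fin(B)$.

We construct sections $s_n$ with $\Delta_{s_n}\equiv 0\bmod (Z)^n$, starting with the inclusion $s_1$. Given $s_n$, write
\[
\Delta_{s_n}(a)\equiv\sum_{|\alpha|=n}u_\alpha(a)Z^\alpha \mod (Z)^{n+1}.
\]
Each $u_\alpha:\Fin(R)\to R$ is $\Q$-linear and vanishes on $\Fin(B)$. Derivations of $R$ over $B$ correspond to linear functionals on $\Omega_{R/B}$. So Lemma~\ref{ax} gives derivations $\delta_\alpha$ over $B$ with
\[
\frac{\delta_\alpha(\exp a)}{\exp a}-\delta_\alpha(a)=-u_\alpha(a)\qquad\text{for all }a\in\Fin(R).
\]
Let $\delta_\alpha$ act on $R[[Z]]$ coefficientwise, and put $D:=\sum_{|\alpha|=n}Z^\alpha\delta_\alpha$. Then $\sum_j D^j/j!$ is a ring automorphism of $R[[Z]]$. Let $s_{n+1}$ be $s_n$ followed by this automorphism. We have $s_{n+1}(a)\equiv s_n(a)+D(a)\bmod (Z)^{n+1}$, and hence
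\[
\Delta_{s_{n+1}}(a)\equiv\Delta_{s_n}(a)+\frac{D(\exp a)}{\exp a}-D(a)\equiv 0\mod (Z)^{n+1}.
\]
The $s_n$ converge to a section $s$ with $\Delta_s=0$.

Write $s(a)=\sum_\alpha s^{(\alpha)}(a)Z^\alpha$, and define
\[
\sigma\Bigl(\sum_r a_rt^r\Bigr):=\sum_\alpha\eps^\alpha\sum_r s^{(\alpha)}(a_r)t^r .
\]
Fix a real $\rho>0$ with $w(\eps_i)\ge\rho$ for all $i$. The outer sum converges, $\sigma$ is a ring homomorphism because $s$ is one, and $w(\sigma x-x)\ge w(x)+\rho$ for all $x$. Thus $\sigma$ is continuous, preserves the order and $\st_R$, and has the inverse $\sum_j(\mathrm{id}-\sigma)^j$. It fixes $B((t^\R))$ pointwise.

On $\mm_R$ the function $\exp$ is given by a convergent series with rational coefficients, so there it commutes with $\sigma$. Let $x=a+\xi$ with $a\in\Fin(R)$ and $\xi\in\mm_R$. Substituting $\eps$ for $Z$ in $\Delta_s(a)=0$, we obtain
\begin{align*}
\sigma\bigl(e_{\gamma,\sigma^{-1}(\eps)}(x)\bigr)
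&=\sigma(\exp a)\,\exp\bigl(\eps\cdot\sigma(\gamma(a))\bigr)\exp(\sigma\xi)\\
&=\exp(a)\exp\bigl(\sigma a-a+\eps\cdot\gamma'(a)\bigr)\exp(\sigma\xi)
=e_{\gamma',\eps}(\sigma x).\qedhere
\end{align*}
\end{proof}

\section{Gaps and definable completeness}

A \textbf{gap} in an ordered field $K$ is a nonempty proper initial segment $C$ without a supremum. Put
\[
G(C):=\{g\in K: C+g=C\},\qquad O(C):=\{u\in K: uG(C)\subseteq G(C)\}.
\]
The set $O(C)$ is unchanged when $C$ is translated or multiplied by a positive element. We will show that a gap definable in a twist remembers the ring $\OO_R$. We then present one and the same twist using two different rings, so that no such gap can exist.

\begin{lem}\label{gap}
If $C$ is a gap definable in a twist $M_{\gamma,\eps}$ of a tame pair $(M,R)$, then $O(C)=\OO_R$.
\end{lem}

\begin{proof}
For a fixed defining formula, the assertion for all parameters and all $\eps$ is a first-order sentence about $(M,R,\gamma)$. By Lemma~\ref{enrich}(1) we may therefore assume that $(R,\gamma)$ is $\kappa$-saturated, that $R$ is strongly $\kappa$-homogeneous, and that $M=R((t^\R))$.

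For $x\in C$ and $y\notin C$ consider the ball $\{z: w(z-x)\ge w(y-x)\}$. These balls are convex and meet both $C$ and its complement, so they form a chain. By spherical completeness they have a common point $h$. Let
\[
r:=\sup\{w(y-x): x\in C,\ y\notin C\}.
\]
If $r=\infty$, then $h=\sup C$. So $r\in\R$, and after replacing $C$ by $t^{-r}(C-h)$ we have $h=0$ and $r=0$. Then $C+\mm_R=C$. Moreover, for each real $r'<0$ there are $x\in C$ and $y\notin C$ with $w(x),w(y)>r'$. Hence an element outside $\OO_R$ belongs to $C$ if and only if it is negative. Thus $C$ is determined by $Y:=C\cap R$.

If $Y$ is empty or equal to $R$, then $G(C)=\OO_R$. If $Y$ has a supremum in $R$, then $G(C)=\mm_R$. In both cases $O(C)=\OO_R$. It remains to exclude that $Y$ is a gap in $R$.

Suppose it is. Choose $B\preceq R$ of size less than $\kappa$, with $\gamma(B)\subseteq B^m$, such that $B((t^\R))$ contains the entries of $\eps$ and the parameters defining $C$. By Lemma~\ref{enrich}(3), $Y$ is definable in $(R,\gamma)$. It has no maximum and its complement has no minimum. So by saturation there are $y\in Y$ and $y'\in R\setminus Y$ with $[y,y']\cap B=\emptyset$. By o-minimality and homogeneity, some automorphism $\tau$ of $R$ over $B$ sends $y$ to $y'$.

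Extend $\tau$ to $M$ coefficientwise, and put $\gamma^\tau:=\tau\gamma\tau^{-1}$. Then $\tau$ is an isomorphism $M_{\gamma,\eps}\to M_{\gamma^\tau,\eps}$, and $\gamma^\tau$ agrees with $\gamma$ on $B$. Apply Lemma~\ref{gauge} to $\gamma^\tau$ and $\gamma$. The resulting $\sigma$ fixes $\eps$, so it is an isomorphism $M_{\gamma^\tau,\eps}\to M_{\gamma,\eps}$. Hence $\sigma\tau$ is an automorphism of $M_{\gamma,\eps}$ fixing the parameters of $C$. But it sends $y\in C$ into $y'+\mm_R$, which is disjoint from $C$. This is a contradiction.
\end{proof}

\begin{thm}\label{dc}
Every twist is definably complete, and hence o-minimal.
\end{thm}

\begin{proof}
Let $M_{\gamma,\eps}$ be a twist of $(M,R)$. We may assume that $(M,R,\gamma)$ is $\aleph_1$-saturated. Take a positive $\delta\in\mm_R$ with $|\eps_i|\le\delta$ for all $i$, and let
\[
O':=\{x\in M: |x|^n\delta<1\text{ for all }n\ge1\}.
\]
This is a convex subring containing $R$ but not $1/\delta$. Each $\delta^{-1/n}$ lies outside the definable set $\OO_R$, so by saturation $O'\ne\OO_R$. By Fact~\ref{tame}(3), $O'=\OO_S$ for a tame pair $(M,S)$ with $R\preceq S$. The entries of $\eps$ lie in $\mm_S$.

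Extend $\gamma\circ\st_R$ from $S\cap\OO_R$ to an additive map $\gamma':S\to S^m$. Since $\mm_S\subseteq\mm_R$, we have $\gamma'(\st_Sx)=\gamma(\st_Rx)$ for all finite $x$. So $M_{\gamma,\eps}$ is also the twist $M_{\gamma',\eps}$ of $(M,S)$. By Lemma~\ref{gap}, a definable gap $C$ would satisfy $\OO_R=O(C)=\OO_S$. Hence there is none. O-minimality follows from Fact~\ref{omin}.
\end{proof}

To pass from restricted to global exponentials we need one more property. For an o-minimal $N$ and $F\preceq N$, write $F\langle x\rangle$ for the definable closure of $F\cup\{x\}$ in $N$.

\begin{defn}
An o-minimal restricted exponential field has \textbf{property (V)} if the following holds in every elementarily equivalent structure $N$. For all $F\preceq N$ and $x\in N$, each nonzero element of $F\langle x\rangle$ has the same valuation as $a|x-\theta|^q$ for some $a,\theta\in F$ and $q\in\Q$.
\end{defn}

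\noindent In particular, if $x\neq 0$ and $v(x)\notin v(F^\times)$, then $v(F\langle x\rangle^\times)=v(F^\times)+\Q v(x)$.

\begin{lem}\label{V}
Let $M\models\Tan$ be $\kappa$-saturated. Every twist $M_{\gamma,\eps}$ of $(M,\R)$ is $\kappa$-saturated and has property (V).
\end{lem}

\begin{proof}
The twist is o-minimal and its order is $\kappa$-saturated, so it is $\kappa$-saturated.

Let $f:M\to M$ be definable in the twist over a tuple $b$. Choose a model $F\preceq M$ of $\Tan$ of size less than $\kappa$, with $F\ne\R$, that contains $b$ and $\eps$. By Lemma~\ref{enrich}(2), $f(x)$ lies in the $\Tan$-definable closure of $F\cup\{x\}$ for every $x$. So by Fact~\ref{an}(2), $M$ is covered by the sets
\[
\{x\ne\theta:\ a|x-\theta|^q\le|f(x)|\le na|x-\theta|^q\},
\]
where $a\in F_{\ge0}$, $\theta\in F$, $q\in\Q$ and $n\in\N$. By saturation finitely many of them suffice.

For fixed $q_i$ and $n_i$, the existence of $a_i,\theta_i$ giving such a finite cover is a first-order property of $b$ in the twist. The twist realizes all types over $\emptyset$. Hence every definable unary function in every model of its theory admits such a cover, with $a_i,\theta_i$ in that model. This gives (V).
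\end{proof}

\section{Global exponentials and the proof of Theorem A}

The next proposition adapts an argument of Ressayre \cite{Re}, in the form given by van den Dries, Macintyre and Marker \cite[\S4]{DMM}. We give the proof because our theories are not known to have archimedean models.

\begin{prop}\label{global}
Let $(N,e)$ be an o-minimal restricted exponential field with property (V). Let $E:(N,+)\to(N_{>0},\cdot)$ be an increasing isomorphism that extends $e$ and satisfies $E(x)>x$ for all $x$. Then $(N,E)$ is o-minimal. In particular, it is a definably complete exponential field.
\end{prop}

\begin{proof}
We may assume that $(N,E)$ is $\aleph_1$-saturated. Let $L:=E^{-1}$. Since $E(x)>(x/2)^2$ for $x>0$, the quotient $L(y)/y$ is infinitesimal for positive infinite $y$. Until the last paragraph, ``elementary'' and $F\langle x\rangle$ refer to $(N,e)$.

Let $\mathcal I$ be the set of elementary bijections $h:F\to F'$ between countable elementary substructures such that $L(F_{>0})\subseteq F$ and $hL=Lh$ on $F_{>0}$. If $u>0$ and $v(u)=0$, then $L(u)=n\,e^{-1}(u^{1/n})$ for large $n$. This gives the following criterion.
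\begin{itemize}
\item[$(*)$] Let $h:F\to F'$ be an elementary bijection between countable elementary substructures. Suppose $v(F^\times)$ is spanned over $\Q$ by the values of elements $y\in F_{>0}$ with $L(y)\in F$ and $h(L(y))=L(h(y))$. Then $h\in\mathcal I$.
\end{itemize}

\noindent\emph{Claim 1. Each $h:F\to F'$ in $\mathcal I$ has an extension in $\mathcal I$ whose domain and range are closed under $E$.}

Let $a\in F$ with $y:=E(a)\notin F$. If $v(y)=v(f)$ with $f\in F_{>0}$, then $a-L(f)$ is finite and $y=f\,e(a-L(f))\in F$. So $v(y)\notin v(F^\times)$. For $f\in F_{>0}$, the order relation between $f$ and $y$ is that between $L(f)$ and $a$. Thus $E(h(a))$ realizes the image under $h$ of the cut of $y$. By o-minimality $h$ extends elementarily to $F\langle y\rangle$, with $y\mapsto E(h(a))$. By (V) and $(*)$ the extension is in $\mathcal I$. Iterating proves the claim.

\medskip
\noindent\emph{Claim 2. Let $h:F\to F'$ be in $\mathcal I$, with $F$ closed under $E$. Let $x\notin F$, and let $x'$ realize the image of its cut. Then $h$ has an extension in $\mathcal I$ sending $x$ to $x'$.}

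Put $z_0:=x$. Given $z_n\notin F$, stop if $v(z_n-\theta)\in v(F^\times)$ for all $\theta\in F$. Otherwise choose $\theta_n\in F$ with $v(z_n-\theta_n)\notin v(F^\times)$. Let $y_n$ be whichever of $|z_n-\theta_n|^{\pm1}$ is infinite, and put $z_{n+1}:=L(y_n)$. Define $y'_n$ and $z'_n$ from $x'$ by the same operations, using $h(\theta_n)$. These operations are piecewise monotone, preserve $F$ and its complement, and commute with $h$. So $y_n'$ and $z_n'$ realize the images of the cuts of $y_n$ and $z_n$. In particular $v(y_n')\notin v(F'^\times)$.

Suppose the process stops at $z_n$. By (V), $F\langle z_n\rangle$ has the same value group as $F$. By $(*)$, the elementary extension of $h$ with $z_n\mapsto z'_n$ is in $\mathcal I$. Its extension from Claim 1 sends $x$ to $x'$.

Suppose the process does not stop. The element $L(y_n)-\theta_{n+1}$ is infinite, since otherwise $v(y_n)=v(E(\theta_{n+1}))\in v(F^\times)$. Hence
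\begin{equation}\label{logs}
L(y_n)=\theta_{n+1}+s_{n+1}y_{n+1}\qquad\text{with }s_{n+1}=\pm1 .
\end{equation}
As $v(y_{n+1})\ne v(\theta_{n+1})$, we get $v(y_{n+1})\ge v(L(y_n))>v(y_n)$. Let $f\in F_{>0}$ and $q_m,\dots,q_n\in\Q$ with $q_m\ne0$. By \eqref{logs},
\[
L\Bigl(f\prod_{i=m}^n y_i^{q_i}\Bigr)=\beta+\sum_{i=m}^n q_is_{i+1}y_{i+1}\qquad\text{for some }\beta\in F.
\]
This element is infinite and has the sign of $\beta+q_ms_{m+1}y_{m+1}$, which is determined by the cut of $y_{m+1}$. The same reasoning applies to the $y'_i$, with $h(\beta)$ in place of $\beta$. So $f\prod y_i^{q_i}$ and $h(f)\prod (y'_i)^{q_i}$ are both infinite or both infinitesimal. In particular the $v(y_i)$ are linearly independent over $v(F^\times)$.

Suppose $h$ has been extended elementarily to $F_n:=F\langle y_0,\dots,y_{n-1}\rangle$, with $y_i\mapsto y_i'$. By (V) and induction, each positive element of $F_n$ has the valuation of a product $f\prod_{i<n}y_i^{q_i}$. By the preceding paragraph, $y_n'$ realizes the image of the cut of $y_n$ over $F_n$. So $h$ extends to $F_{n+1}$. The resulting map on $\bigcup_nF_n$ sends $x$ to $x'$, and it is in $\mathcal I$ by \eqref{logs} and $(*)$. This proves Claim 2.

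\medskip
By the claims and saturation, $\mathcal I$ is a back-and-forth system. So its members are elementary for $(N,E)$. Apply Claim 2 to the identity on a countable elementary substructure $F$ of $(N,E)$. It shows that the type of an element over $F$ is determined by its cut. By compactness, $(N,E)$ is o-minimal. Finally, $E'=E$ because $E$ is a homomorphism extending $e$.
\end{proof}

The use of exponential derivations in the following proof is as in Bays, Kirby and Wilkie \cite{BKW}.

\begin{proof}[Proof of Theorem A]
Let $M$ be a $\kappa$-saturated elementary extension of $\R_{\mathrm{an},\exp}$, and let $t\in M$ be a positive infinitesimal. In this proof $\dcl$ refers to the exponential field $(M,\exp)$. Let $k:=\dcl(\emptyset)$, a countable subfield of $\R$. Choose $\dcl$-independent real numbers $r_0,r_1,\dots$. Choose a $\Q$-linear map
\[
\gamma:M\to\bigoplus_i\Q r_i,\qquad \gamma(x)=\sum_i\gamma_i(x)r_i,
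\]
that vanishes on the infinitesimals and is injective on $k$. Define
\begin{equation}\label{E}
E(x):=\exp\bigl(x+t\gamma(x)\bigr).
\end{equation}
The additive map $x\mapsto x+t\gamma(x)$ preserves signs and has the inverse $x\mapsto x-t\gamma(x)$. So $E$ is an increasing isomorphism onto $M_{>0}$, and $E(x)\ge1+x+t\gamma(x)>x$. On finite elements $E$ equals $e_{\gamma|_\R,t}$. By Theorem~\ref{dc}, Lemma~\ref{V} and Proposition~\ref{global}, $(M,E)$ is a definably complete exponential field.

Let $x_1,\dots,x_n\in M$ be linearly independent over $\Q$. Passing to another basis of their span does not change the transcendence degree in question. So we may assume that $\gamma(x_1),\dots,\gamma(x_l)$ are linearly independent and that $\gamma(x_j)=0$ for $j>l$. It suffices to show that the forms
\[
\omega_j:=\frac{dE(x_j)}{E(x_j)}-dx_j\in\Omega_{M/k}
\]
are linearly independent over $M$. Indeed, they lie in the span of the $dx_j$ and $dE(x_j)$, whose dimension is the transcendence degree of the $x_j$ and $E(x_j)$ over $k$.

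Suppose $\sum_j a_j\omega_j=0$. As $t\notin\R$, the elements $t,r_0,r_1,\dots$ are $\dcl$-independent. So for each $i$ there is a derivation $\partial_i$ over $k$, exponential for $\exp$, that sends $r_i$ to $1$ and kills $t$ and the other $r_{i'}$. The associated functional sends $\omega_j$ to $\partial_i(t\gamma(x_j))=t\gamma_i(x_j)$. Hence $\sum_{j\le l}a_j\gamma_i(x_j)=0$ for all $i$. The rational matrix $(\gamma_i(x_j))_{i\in\N,\,j\le l}$ has rank $l$, so $a_1=\dots=a_l=0$.

For $j>l$ we have $\omega_j=\eta(x_j)$. These $x_j$ are linearly independent modulo $k$, since $k\cap\ker\gamma=0$. By Lemma~\ref{ax} the remaining $a_j$ vanish as well.
\end{proof}

\section{Taylor fields and the proof of Theorem B}

A \textbf{partial Taylor exponential} on an ordered field $A$ is a homomorphism $E:V\to A_{>0}$, defined on a $\Q$-subspace $V$ of $A$, with $E(x)\ge P_n(x)$ for all $x\in V$ and odd $n$. Using the inequality also at $-x$, we get
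\begin{equation}\label{squeeze}
P_n(x)\le E(x)\le \frac1{P_n(-x)}\qquad\text{if $n$ is odd and }P_n(-x)>0 .
\end{equation}
We treat infinitesimal, finite and infinite arguments separately. On the infinitesimals no twist is needed.

\begin{lem}\label{small}
Let $A$ be an ordered field of finite transcendence degree. Let $E$ be a partial Taylor exponential on $A$ whose domain $V$ is finite-dimensional and consists of infinitesimals. Then there is an ordered field embedding $j$ of $A$ into a model of $\Tan$ with $j(E(x))=\exp(j(x))$ for all $x\in V$.
\end{lem}

\begin{proof}
We may assume that $A$ is real closed, and we use induction on the transcendence degree. If $A$ is archimedean, then $V=0$ and we embed $A$ into $\R$.

Otherwise $A$ has a largest proper convex subring $O$, since it has only finitely many convex subrings. The value group of $O$ is archimedean, and its residue field $\bar A$ has smaller transcendence degree. By \eqref{squeeze} with $n=1$, we have $E(V)\subseteq O^\times$, and $\overline{E(x)}=1$ whenever $\bar x=0$. So $E$ induces a partial Taylor exponential $\bar E$ on $\bar A$, whose domain $\bar V$ consists of infinitesimals. By induction we may assume that $\bar A\subseteq R\models\Tan$ and that $\bar E=\exp$ on $\bar V$. By Kaplansky's embedding theorem \cite{Ka}, we may regard $A$ as an ordered subfield of $H:=R((t^\R))$, with $\st_Rx=\bar x$ for $x\in O$.

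For $x\in V$ we have $E(x)/\exp(x)\in1+\mm_R$. Hence $E(x)=\exp(x+c(x))$ for an additive map $c:V\to\mm_R$. If $\bar x=0$, then both bounds in \eqref{squeeze} converge to $\exp x$ in $H$, so $c(x)=0$.

Choose $x_1,\dots,x_m\in V$ whose residues form a basis of $\bar V$, and put $\eps_i:=c(x_i)$. As $\bar V\cap\R=0$, the coordinate map $\bar V\to\Q^m$ extends to an additive map $\gamma:R\to R^m$ vanishing on $\R$. Then $E=e_{\gamma,\eps}$ on $V$. Apply Lemma~\ref{gauge} with $B=\R$ to the maps $0$ and $\gamma$. It gives an automorphism $\sigma$ of $H$ with $\sigma\circ\exp=e_{\gamma,\eps}\circ\sigma$. Take for $j$ the restriction of $\sigma^{-1}$ to $A$.
\end{proof}

\begin{lem}\label{large}
Let $(N,e)$ be an $\aleph_1$-saturated definably complete restricted exponential field. Let $V\subseteq N$ be a countable $\Q$-subspace. Let $E_0:V\to N_{>0}$ be a homomorphism that agrees with $e$ on finite elements and satisfies $E_0(x)>x$. Then there are $F\preceq(N,e)$ containing $V$ and an increasing isomorphism $E:(F,+)\to(F_{>0},\cdot)$ that extends $E_0$, agrees with $e$ on finite elements, and satisfies $E(x)>x$.
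\end{lem}

\begin{proof}
Call a homomorphism $E:W\to N_{>0}$ \emph{admissible} if $W\supseteq\Fin(N)$ is a $\Q$-subspace with $W/\Fin(N)$ countable, $E$ extends $e$, and $E(x)>x$ on $W$. Such a map is increasing. Since $E(x)>(x/n)^n$ for $x>0$, every positive infinite $x\in W$ satisfies
\begin{equation}\label{growth}
E(x)>x^n\quad\text{for all }n .
\end{equation}
For any increasing homomorphism, whether a positive infinite $x$ satisfies \eqref{growth} depends only on its archimedean class. The common extension of $E_0$ and $e$ to $V+\Fin(N)$ is admissible, because $E_0(x)>(x/2)^2$ for positive $x\in V$.

Let $E:W\to N_{>0}$ be admissible and $x\notin W$. The cut of $x$ over $W$ is determined by countably many inequalities. So some $y>0$ realizes the corresponding cut over $E(W)$, and $z+qx\mapsto E(z)y^q$ is an increasing homomorphism on $W+\Q x$. If $W+\Q x$ has no new archimedean class, this extension is admissible. Otherwise there is exactly one new class, and we may assume that it is the class of $x>0$. For $z\in W$ with $z>x$ we have $E(z)>z^n>x^n$. So we can choose $y$ with $y>x^n$ for all $n$, and the extension is again admissible.

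In the same way we can add any $y>0$ outside $E(W)$ to the range. If $E(W)y^\Q$ has a new multiplicative archimedean class, we may assume that it is the class of $y>1$. Then $y$ is infinite, and $z^n<y$ for every positive $z\in W$ with $E(z)<y$. So we can choose the preimage $x$ with $x^n<y$ for all $n$.

Now build a chain of countable elementary substructures $F_i\supseteq V$ and a chain of admissible extensions $E_i$ of $E_0$, for $i\ge1$. We require that $F_i$ lies in the domain of $E_i$, that $(F_i)_{>0}$ lies in its range, and that $F_{i+1}$ contains the corresponding images and preimages. Let $F:=\bigcup_iF_i$, and let $E$ be the restriction of $\bigcup_iE_i$ to $F$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Exponential subfields of definably complete exponential fields are Taylor fields. Conversely, let $(K,E)$ be a Taylor field. Definably complete exponential fields form an elementary class. By compactness it therefore suffices to take a finite-dimensional $\Q$-subspace $V\subseteq K$ and to embed $A:=\Q(V,E(V))$ into such a field, respecting the order and $E|_V$.

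The field $A$ has finite transcendence degree. Let $V_0\subseteq V_1\subseteq V$ be the subspaces of infinitesimal and of finite elements. By Lemma~\ref{small} we may assume that $A\subseteq M$, where $M\models\Tan$ is $\kappa$-saturated and $E=\exp$ on $V_0$.

By \eqref{squeeze}, $E(x)$ has standard part $\exp(\st_\R x)$ for every $x\in V_1$. Hence $E(x)=\exp(x+c(x))$ on $V_1$, where $c$ is additive, has infinitesimal values, and vanishes on $V_0$. Choosing a basis of $\st_\R(V_1)$, we can write $c(x)=\eps\cdot\gamma(\st_\R x)$ with $\gamma:\R\to\R^m$ additive and $\eps$ infinitesimal. Thus $E=e_{\gamma,\eps}$ on $V_1$.

By Theorem~\ref{dc} and Lemma~\ref{V}, the twist $M_{\gamma,\eps}$ is o-minimal, is $\kappa$-saturated, and has property (V). Lemma~\ref{large} extends $E|_V$ to an exponential on an elementary substructure $F$ of the twist. Then $A\subseteq F$, and $F$ with this exponential is a definably complete exponential field by Proposition~\ref{global}.
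\end{proof}

\section{The Transfer Conjecture}

\subsection{The proof of Theorem C}
As before, let $k$ be the definable closure of $\emptyset$ in $\R_{\exp}$. Functions of one variable are applied to tuples coordinatewise.

\begin{fact}[{\cite{W}; see \cite[\S4]{JW}}]\label{khov}
Every tuple from $k$ extends to a tuple $a\in\R^p$ that is a nonsingular zero of $x\mapsto G(x,\exp x)$, for some $p$-tuple $G$ of polynomials over $\Z$.
\end{fact}

\begin{proof}[Proof of Theorem C]
The implication (1)$\Rightarrow$(2) is the main theorem of \cite{BG}. The implication (2)$\Rightarrow$(3) follows from Theorem B.

Assume (3), and let $a_1,\dots,a_n\in\R$ be linearly independent over $\Q$. After a change of basis, $a_1,\dots,a_l$ lie in $k$ and the others are linearly independent modulo $k$. By Lemma~\ref{ax}, the latter and their exponentials have transcendence degree at least $n-l$ over $k$. So it suffices to treat the case $l=n$.

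Extend $(a_1,\dots,a_n)$ to $a\in\R^p$ and choose $G$ as in Fact~\ref{khov}. Let $U$ be an open box with rational vertices in which $a$ is the only zero of $G(x,\exp x)$. By the implicit function theorem there is an analytic germ $\xi$ at $0\in\R^p$ with $\xi(0)=a$ and
\[
G\bigl(\xi(z),\exp(\xi(z)+z)\bigr)=0 .
\]
Let $(M,E)$ be the field given by \eqref{E}, and put $b:=\xi(t\gamma(a))\in M^p$. Then $b$ has standard part $a$. So $b\in U$ and $\gamma(b)=\gamma(a)$, and therefore $G(b,E(b))=0$.

Let $Q$ be a polynomial over $\Z$ with $Q(a,\exp a)=0$. The universal sentence
\[
\forall x\in U\ \bigl(G(x,E(x))=0\rightarrow Q(x,E(x))=0\bigr)
\]
is true in $\R_{\exp}$. By (3) it is true in the Taylor field $(M,E)$. Thus every algebraic relation over $\Q$ satisfied by $(a,\exp a)$ is satisfied by $(b,E(b))$. The elements $b_1,\dots,b_n$ are linearly independent over $\Q$ because their standard parts are. Since $(M,E)$ has the Schanuel property,
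\[
\td_\Q\Q(a_i,\exp a_i: i\le n)\ \ge\ \td_\Q\Q(b_i,E(b_i): i\le n)\ \ge\ n.\qedhere
\]
\end{proof}

\subsection{Other problems}
Theorem C does not decide either conjecture, and it does not exclude a proof of the decidability of $\R_{\exp}$ from a different set of axioms. We do not know whether some definably complete exponential field has a decidable theory. The obstacle for the field \eqref{E} is that an unexpected identity in $\R$ would become a nonzero infinitesimal, whose sign cannot be found by numerical approximation.

\end{document}
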